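\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mf}{\mathfrak}
\newcommand{\step}[1]{\vskip.2cm $\bullet$ \emph{#1 step.}}

\begin{document}

\title[A short proof of Bekka's theorem]{A short proof of Bekka's theorem on the $L_p$-dual of a semisimple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekka showed that, for $p\in(1,+\infty)$ and $p\neq 2$, every completely irreducible isometric representation of a connected semisimple linear Lie group on an $L_p$-space is induced from a unitary character of a parabolic subgroup. We deduce this from a single commutator identity for the center of the enveloping algebra. The proof needs neither admissibility, nor direct integrals, nor the classification of cocompact subgroups, and it applies to $p=1$ as well.
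\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple linear Lie group and let $p\in[1,+\infty)$. An \emph{$L_p$-space} is a nonzero complex Banach space $E=L_p(X,\mu)$, with $\mu$ a $\sigma$-finite measure on a standard Borel space $X$. A \emph{representation} of $G$ on $E$ is a strongly continuous homomorphism $\pi$ from $G$ to the group of surjective linear isometries of $E$.

\begin{definition}
(i) We call $\pi$ \emph{completely irreducible} when every bounded operator on $E$ lies in the strong closure of the set of operators $\pi(u)=\int_G u(g)\pi(g)\,dg$, for $u\in C_c(G)$.

\noindent
(ii) Two representations are \emph{isometrically equivalent} when some surjective linear isometry intertwines them. This implies Naimark equivalence, the notion used in \cite{Be}.
\end{definition}

Fix a Cartan decomposition $\mf g=\mf k+\mf p$ of the Lie algebra of $G$, a compatible Iwasawa decomposition $G=KAN$, and the corresponding minimal parabolic subgroup $MAN$. Lie algebras are denoted by the matching gothic letters. We write $B$ for the Killing form and $\perp$ for orthogonality with respect to $B$. An element $Z\in\mf g$ is \emph{nilpotent} if $\ad Z$ is.

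Let $Q\supset MAN$ be a standard parabolic subgroup (possibly $Q=G$), with Langlands decomposition $Q=M_QA_QN_Q$. The character $J(q)=|\det \Ad_{\mf g/\mf q}(q)|$ of $Q$ satisfies
$$
J(man)^{1/p}=e^{-\rho_{Q,p}(\log a)}\qquad (m\in M_Q,\ a\in A_Q,\ n\in N_Q),
$$
where $p\,\rho_{Q,p}$ is the sum of the roots of $\mf a$ in $\mf n_Q$, counted with multiplicity.

Let $H$ be an open subgroup of $Q$ and $\sigma$ a unitary character of $H$; note that $G=KH$. We denote by $I_p(H,\sigma)$ the representation of $G$ by left translations on the space of classes of Borel functions $F:G\to\mathbf C$ such that
\begin{equation}\label{Ind}
F(gh)=\overline{\sigma(h)}\,J(h)^{1/p}F(g)\quad (g\in G,\ h\in H),\qquad
\|F\|^p:=\int_K|F(k)|^p\,dk<\infty .
\end{equation}
For a unitary character $\chi$ of $M_Q$ and a real linear form $\lambda\in\mf a^*$, set
$$
\pi(Q,\chi,\lambda,p):=I_p(Q,\sigma),\qquad\text{where}\quad \sigma(man)=\chi(m)e^{i\lambda(\log a)}.
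$$
Restricting the functions $F$ to a Borel fundamental domain in $K$ for $G/Q$ gives the realization of $\pi(Q,\chi,\lambda,p)$ on $L_p(G/Q)$ used in \cite{Be}.

For $p>1$, the following statement is the main theorem of Bekka's paper \cite{Be}.

\begin{thmx}\label{Main}
Let $G$ be a connected semisimple linear Lie group and $p\in[1,+\infty)$, $p\neq2$. Every completely irreducible representation of $G$ on an $L_p$-space is isometrically equivalent to $\pi(Q,\chi,\lambda,p)$ for some standard parabolic subgroup $Q$, some unitary character $\chi$ of $M_Q$, and some $\lambda\in\mf a^*$.
\end{thmx}

The only earlier proof known to us is the one in \cite{Be}. Most of it is spent showing that the underlying measure space is $G/H$ for an open subgroup $H$ of a parabolic subgroup. To this end, Bekka disintegrates the measure along the $K$-orbits, writes $\pi|_K$ as an $L_p$-direct integral, and applies the theorem of Harish-Chandra and Godement on finite $K$-multiplicities (\cite{HC}, \cite{Go}). He then invokes Witte's classification of cocompact subgroups \cite{Wi}, and eliminates the unwanted subgroups by constructing invariant subspaces.

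We replace all of this by one observation. Central elements of the enveloping algebra act by scalars, so their iterated commutators with multiplication by a function $\varphi$ vanish. This says that \emph{the gradient of $\varphi$ is nilpotent at every point}. Transitivity of $K$ follows because $\mf k^\perp$ has no nonzero nilpotent element. The stabilizer algebra $\mf h$ is parabolic because $\mf h^\perp$ consists of gradients.

We keep Bekka's overall plan, which starts from the Banach--Lamperti theorem and ends with Mackey's description of cocycles and the structure of $Q/Q^0$. The computation with gradients adapts a familiar principle from the theory of differential operators on homogeneous spaces: an infinitesimal character confines the moment map to the nilpotent cone (compare \cite{BB}). The two lemmas we use are classical. Lemma~\ref{Schur} is the infinitesimal Schur lemma (see \cite[4.4.1]{Wa}), and Lemma~\ref{Par} is a form of a criterion going back to Grothendieck (see \cite[Chap.~VIII, \S10]{Bo} and \cite{CN}). We include their short proofs.

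Section~\ref{S:Proof} contains the proof of Theorem~\ref{Main}, followed by the two lemmas. Section~\ref{S:Ex}, which is not needed for the proof, shows by an example why we use more than the quadratic Casimir element.

\section{Proof of Theorem~\ref{Main}}\label{S:Proof}

Let $\pi$ be a completely irreducible representation of $G$ on $E=L_p(X,\mu)$, and write $m(\varphi)$ for multiplication by a bounded function $\varphi$. Passing to an equivalent measure changes $E$ by an isometry which commutes with all $m(\varphi)$, so we take $\mu$ to be a probability measure. By Lemma~\ref{Schur} below, the bounded operators commuting with $\pi(G)$ are scalars, and the center of the enveloping algebra $\mathcal U(\mf g)$ acts by scalars on the dense subspace $E^\infty$ of smooth vectors.

\step{First}
We claim that we may assume $E=L_p(Y,\nu)$, where $Y$ is a compact Hausdorff space with a continuous $G$-action, $\nu$ is a Radon probability measure of full support, and
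\begin{equation}\label{Cov}
\pi(g)\,m(\varphi)\,\pi(g)^{-1}=m(g\varphi)
\end{equation}
for $g\in G$ and $\varphi\in C(Y)$; here $(g\varphi)(y)=\varphi(g^{-1}y)$.

Indeed, since $p\neq 2$, the Banach--Lamperti theorem \cite{La} says that every surjective linear isometry of $L_p(X,\mu)$ has the form $f\mapsto w\cdot(f\circ\tau)$, for a measurable function $w$ and a measure-class preserving automorphism $\tau$ of $(X,\mu)$. Such an isometry conjugates $m(\varphi)$ to $m(\varphi\circ\tau)$. Hence (\ref{Cov}) defines an action of $G$ on $L_\infty(X,\mu)$ by $*$-automorphisms.

We now apply a standard construction. The functions $\varphi$ for which $g\mapsto g\varphi$ is $\|\cdot\|_\infty$-continuous form a $G$-invariant unital $C^*$-subalgebra $\mathcal C$ of $L_\infty$. For any $\varphi\in L_\infty$, the map $g\mapsto m(g\varphi)$ is strongly continuous. So, for $u\in C_c(G)$, the strong integral $\int_G u(g)\,m(g\varphi)\,dg$ is multiplication by a function $u*\varphi$, and
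$$
\|u*\varphi\|_\infty\le\|u\|_1\|\varphi\|_\infty,\qquad g(u*\varphi)=(gu)*\varphi ,
$$
where $gu$ is the left translate of $u$. Thus $u*\varphi\in\mathcal C$. Along an approximate identity, $u*\varphi\to\varphi$ in $L_p$, and so $\mathcal C$ is dense in $E$.

Let $Y$ be the spectrum of $\mathcal C$, and $\nu$ the measure on $Y$ given by the faithful state $\varphi\mapsto\int\varphi\,d\mu$. The Gelfand isomorphism $\mathcal C\to C(Y)$ preserves products and $L_p$-norms. It therefore extends to the required isometry from $E$ onto $L_p(Y,\nu)$.

\step{Second}
Let $\mathcal D$ be the dense subspace of smooth vectors for the action of $G$ on the Banach space $C(Y,\mathbf R)$. Define the \emph{gradient} $\nabla\varphi:Y\to\mf g$ of $\varphi\in\mathcal D$ by
$$
B(\nabla\varphi(y),Z)=(Z\varphi)(y)\qquad (Z\in\mf g,\ y\in Y).
$$
We claim that $\nabla\varphi(y)$ is nilpotent for all $\varphi\in\mathcal D$ and $y\in Y$.

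Indeed, we have $\pi(g)(\varphi f)=(g\varphi)\,\pi(g)f$ by (\ref{Cov}). So $m(\varphi)$ preserves $E^\infty$, and differentiation gives $[\pi(Z),m(\varphi)]=m(Z\varphi)$ on $E^\infty$. The derivation $\partial=[\,\cdot\,,m(\varphi)]$ of the algebra $\mathrm{End}(E^\infty)$ thus satisfies
\begin{equation}\label{Der}
\partial\,\pi(Z)=m(Z\varphi),\qquad \partial^2\pi(Z)=0\qquad(Z\in\mf g).
\end{equation}
Let $(Z_i)$ and $(Z^i)$ be $B$-dual bases of $\mf g$, so that $\nabla\varphi=\sum_i(Z_i\varphi)Z^i$. For $d\geq1$, consider the Casimir element of order $d$,
$$
z_d=\sum_{i_1,\dots,i_d}\tr\big(\ad Z^{i_1}\cdots\ad Z^{i_d}\big)\,Z_{i_1}\cdots Z_{i_d}\in\mathcal U(\mf g).
$$
It is the image of an $\Ad(G)$-invariant tensor, hence it is central and $\pi(z_d)$ is a scalar. Apply $\partial^d$ to $\pi(z_d)$ and expand by the Leibniz rule. By (\ref{Der}), the only surviving terms are those in which each factor $\pi(Z_{i_j})$ is differentiated exactly once. Therefore
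\begin{equation}\label{Key}
0=\partial^d\pi(z_d)=d!\;m\Big(\tr\big((\ad\nabla\varphi)^d\big)\Big).
\end{equation}
As $E^\infty$ is dense and $\nu$ has full support, all positive powers of $\ad\nabla\varphi(y)$ have trace zero, for every $y\in Y$. This proves the claim.

\step{Third}
We claim that $K$ is transitive on $Y$.

Suppose that there are two distinct $K$-orbits. By Urysohn's lemma and density, some $\varphi\in\mathcal D$ is positive on one and negative on the other. Averaging over $K$, we can take $\varphi$ to be $K$-invariant. Then $\nabla\varphi$ takes its values in $\mf k^\perp=\mf p$, where $B$ is positive definite. Since $B(\nabla\varphi,\nabla\varphi)=0$ by the second step, we get $\nabla\varphi=0$. As $G$ is connected, $\varphi$ is $G$-invariant. So $m(\varphi)$ commutes with $\pi(G)$ and $\varphi$ is constant, which is absurd.

\step{Fourth}
We claim that $Y=G/H$ for an open subgroup $H$ of a standard parabolic subgroup $Q$.

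Indeed, let $H$ be the stabilizer of a point $y_0\in Y$. By the third step, $G/H$ is compact and the orbit map $G/H\to Y$ is a homeomorphism. Every smooth real function $\varphi$ on this compact manifold belongs to $\mathcal D$, and its differential at $y_0$ can be any linear form on $\mf g/\mf h$. So every element of $\mf h^\perp$ is of the form $\nabla\varphi(y_0)$, and is therefore nilpotent. By Lemma~\ref{Par} below, we can choose $y_0$ so that $\mf h\supset\mf m+\mf a+\mf n$.

A subalgebra containing $\mf m+\mf a+\mf n$ is the Lie algebra of a standard parabolic subgroup $Q$, and its normalizer in $G$ is $Q$ (see \cite[Propositions 7.76 and 7.83]{Kn}). Hence $Q^0\subset H\subset Q$, where $Q^0$ is the identity component of $Q$.

\step{Fifth}
We claim that $\pi$ is isometrically equivalent to $I_p(H,\sigma)$ for a unitary character $\sigma$ of $H$.

This is the usual imprimitivity argument. Set $w_g=\pi(g)1$. By (\ref{Cov}), we have $\pi(g)\varphi=w_g\cdot g\varphi$ for $\varphi\in C(Y)$; since $\pi(g)$ is an isometry, $|w_g|^p\nu=g_*\nu$. So $\nu$ is quasi-invariant. All quasi-invariant probability measures on $G/H$ are equivalent (\cite[Theorem 1.1]{Ma}), and we may take $\nu$ to be the $K$-invariant one. By density of $C(Y)$,
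\begin{equation}\label{Coc}
\pi(g)f(y)=\overline{c(g^{-1},y)}\,\Big(\frac{dg_*\nu}{d\nu}(y)\Big)^{1/p}f(g^{-1}y)\qquad(f\in E),
\end{equation}
with $|c|=1$. As $g\mapsto w_g\in E$ is continuous, $c$ can be chosen Borel on $G\times Y$. As $\pi$ is a homomorphism, $c(g_1g_2,y)=c(g_1,g_2y)c(g_2,y)$ for all $g_1,g_2$ and almost all $y$.

Choose a Borel section $s:G/H\to K$, and set $h(g,y)=s(gy)^{-1}g\,s(y)\in H$. Mackey's theorem on cocycles over a transitive space (see \cite[Theorem 5.27]{Va}) states that such a cocycle $c$ can be written as
$$
c(g,y)=b(gy)\,\sigma(h(g,y))\,b(y)^{-1}\qquad\text{for almost all }(g,y),
$$
with $\sigma$ a continuous unitary character of $H$ and $b$ a Borel function of modulus one. Moreover, since $K$ preserves $\nu$, the Jacobian of $g=s(gy)h(g,y)s(y)^{-1}$ at $y$ equals $J(h(g,y))$; that is, $\frac{dg_*\nu}{d\nu}(y)=J(h(g^{-1},y))$.

Comparing (\ref{Ind}) and (\ref{Coc}), we see that the surjective isometry $F\mapsto b\cdot(F\circ s)$ intertwines $I_p(H,\sigma)(g)$ and $\pi(g)$ for almost all $g$. These $g$ form a subgroup, which must then be all of $G$.

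\step{Sixth}
We claim that $H=Q$.

Being linear, $G$ lies in a complexification $G_{\mathbf C}$. By \cite[Theorem 7.53 and Proposition 7.82]{Kn}, we have $Q=\Gamma Q^0$ for a finite subgroup $\Gamma$ of $M$ contained in the abelian subgroup $\exp(i\mf a)$ of $G_{\mathbf C}$. In particular, $H=(\Gamma\cap H)Q^0$.

Let $\gamma=\exp(iZ)\in\Gamma$, with $Z\in\mf a$. It centralizes $\Gamma\cap H$ and normalizes $Q^0$, so it normalizes $H$. Since $Z\in\mf q$, the map $\Ad(\gamma)=e^{i\ad Z}$ is the identity on $\mf q/[\mf q,\mf q]$. Hence conjugation by $\gamma$ fixes $\sigma|_{Q^0}$, and therefore fixes $\sigma$. It also fixes $J$, which is a character of $Q$. As $\gamma\in K$, the formula
$$
RF(g)=F(g\gamma)
$$
defines an isometry of the space (\ref{Ind}). This isometry commutes with $G$, so it is a scalar. If $\gamma$ were not in $H$, then $F$ and $RF$ would have disjoint supports for every $F$ supported over a small neighborhood of the base point of $G/H$, which is impossible for $F\neq0$. So $\Gamma\subset H$, and $H=Q$.

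\vskip.2cm
Finally, $\sigma$ is trivial on $N_Q$ because $\mf n_Q=[\mf a_Q,\mf n_Q]$. Thus $\sigma(man)=\chi(m)e^{i\lambda(\log a)}$ with $\chi=\sigma|_{M_Q}$ and some $\lambda\in\mf a^*$, and Theorem~\ref{Main} follows. \qed

\vskip.3cm
It remains to prove the two classical lemmas quoted above.

\begin{lemma}\label{Schur}
Let $\pi$ be a completely irreducible representation of $G$ on $E$. Every bounded operator commuting with $\pi(G)$ is a scalar, and every central element $z$ of $\mathcal U(\mf g)$ acts on $E^\infty$ by a scalar.
\end{lemma}

\begin{proof}
A bounded operator commuting with $\pi(G)$ commutes with $\pi(C_c(G))$, hence with all bounded operators, and so is a scalar.

The operator $T=\pi(z)$ is continuous on the Fr\'echet space $E^\infty$ and commutes with $\pi(G)$. So
$$
\pi(u)Tv=T\pi(u)v=\pi(zu)v\qquad(u\in C_c^\infty(G),\ v\in E^\infty),
$$
where $z$ acts on $u$ through the left regular representation. Suppose that $v$ and $Tv$ are linearly independent. Since $\pi(C_c^\infty(G))$ is strongly dense, there are $u_n\in C_c^\infty(G)$ such that $v_n:=\pi(u_n)v\to0$ and $Tv_n=\pi(u_n)Tv\to v$. Then
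$$
\pi(u)v=\lim_n\pi(u)Tv_n=\lim_n\pi(zu)v_n=0
$$
for all $u\in C_c^\infty(G)$, so $v=0$, a contradiction. Hence $Tv\in\mathbf Cv$ for every $v\in E^\infty$, and $T$ is a scalar.
\end{proof}

\begin{lemma}\label{Par}
Let $\mf h$ be a subalgebra of $\mf g$ such that all elements of $\mf u:=\mf h^\perp$ are nilpotent. Then $\mf h$ contains an $\Ad(G)$-conjugate of $\mf b:=\mf m+\mf a+\mf n$.
\end{lemma}

\begin{proof}
We have $B(Z,Z)=0$ for $Z\in\mf u$, so $\mf u\subset\mf u^\perp=\mf h$. The invariance of $B$ gives $[\mf h,\mf u]\subset\mf u$. Hence $\mf u$ is a subalgebra, nilpotent by Engel's theorem. Choose ideals $0=\mf u_0\subset\dots\subset\mf u_r=\mf u$ of $\mf u$ with $\mf u_j=\mf u_{j-1}+\mathbf RZ_j$.

We argue as in Borel's fixed point theorem. The conjugates of $\mf b$ form a compact subset $\Ad(K)\mf b$ of a Grassmannian. If a conjugate $\mf b'$ contains $\mf u_{j-1}$, then so does $e^{t\ad Z_j}\mf b'$ for every $t$. This curve has polynomial Pl\"ucker coordinates, so it converges as $t\to+\infty$. Its limit is a conjugate of $\mf b$ which contains $\mf u_{j-1}$ and is normalized by $Z_j$. As $\mf b$ is its own normalizer, the limit contains $\mf u_j$. By induction, and after conjugating $\mf h$, we may assume that $\mf u\subset\mf b$.

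Write $Z\in\mf u$ as $Z'+Z''$, with $Z'\in\mf m+\mf a$ and $Z''\in\mf n$. In the root space decomposition of $\mf g$, the nilpotent map $\ad Z$ is block triangular, and its diagonal part $\ad Z'$ is semisimple. So $Z'=0$. Thus $\mf u\subset\mf n$, and $\mf h=\mf u^\perp\supset\mf n^\perp=\mf b$.
\end{proof}

\section{An example: $\mathrm{SL}_2(\mathbf C)$}\label{S:Ex}

The third step uses only the case $d=2$ of (\ref{Key}), but this case is not enough for the fourth step. Let $G=\mathrm{SL}_2(\mathbf C)$, viewed as a real group, with $K=\mathrm{SU}(2)$. Consider the closed connected subgroup
$$
H=\left\{\begin{pmatrix}e^{(1+i)t}&z\\0&e^{-(1+i)t}\end{pmatrix}: t\in\mathbf R,\ z\in\mathbf C\right\}.
$$
Since $MH=MAN$, the group $K$ is transitive on $G/H$. However, $H$ contains no conjugate of $A$, because no matrix in $\mf h$ has a nonzero real eigenvalue. (The lemma on cocompact subgroups in Section~2 of the arXiv version of \cite{Be} omits subgroups of this kind.)

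Here $B(Z,Z')$ is a multiple of $\operatorname{Re}\tr(ZZ')$, which vanishes on $\mf h\times\mf h$. Counting dimensions gives $\mf h^\perp=\mf h$. So $B(\nabla\varphi,\nabla\varphi)=0$ for every smooth real function $\varphi$ on $G/H$, and the quadratic Casimir element yields no obstruction. But $\mf h^\perp$ contains the non-nilpotent element $\operatorname{diag}(1+i,-1-i)$, so the identities (\ref{Key}) of higher order exclude $G/H$.

\end{document}
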